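# Necessary and sufficient step-size conditions for the Halpern and alternating Halpern–Mann iterations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dinis and Pinto proved that the alternating Halpern–Mann iteration converges strongly in Hadamard spaces when both parameter sequences have bounded variation and the Mann parameters stay away from 0 and 1. We remove the variation hypothesis on the Mann parameters and allow them to approach 0 and 1 at any rate short of a sharp threshold. We replace the variation hypothesis on the anchoring parameters by a condition on exponential sums which, under a non-concentration assumption, is necessary and sufficient. In Hilbert spaces and locally compact Hadamard spaces we also prove the characterization without that assumption. In particular, we determine all step sizes for which Halpern's iteration converges for every nonexpansive map on a Hilbert space: they are exactly those that work for rotations of the plane. This last statement is false in general Hadamard spaces.

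## 1. Introduction

Let $C$ be a closed convex subset of a Hadamard (complete CAT(0)) space $X$. Let $T,U:C\to C$ be nonexpansive, with $F=\operatorname{Fix}T\cap\operatorname{Fix}U\ne\emptyset$. Given $u,x_0\in C$ and $(\alpha_n),(\beta_n)\subset[0,1]$, the alternating Halpern–Mann iteration is
$$
x_{2n+1}=(1-\alpha_n)Tx_{2n}\oplus\alpha_nu,\qquad
x_{2n+2}=(1-\beta_n)Ux_{2n+1}\oplus\beta_nx_{2n+1}. \tag{HM}
$$
For $U=\mathrm{Id}$, the even terms form Halpern's iteration $z_{n+1}=(1-\alpha_n)Tz_n\oplus\alpha_nu$.

We write $\mathbb N=\{0,1,\dots\}$, $\gamma_n=\beta_n(1-\beta_n)$, and
$$
\pi_{n,k}=\prod_{j=k+1}^n(1-\alpha_j)\quad(-1\le k\le n),\qquad
S_n(f)=\sum_{k=0}^n\pi_{n,k}f_k,\qquad M_n(f)=\sum_{k=0}^n\pi_{n,k}\alpha_kf_k .
$$
Inside $S_n(\cdot)$ and $M_n(\cdot)$ the running index is always $k$.

### 1.1. Previous results

Halpern [9] showed that the conditions
$$
\alpha_n\to0,\qquad \sum_n\alpha_n=\infty \tag{H}
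$$
are necessary for his iteration to converge to a fixed point for all nonexpansive maps.

**Theorem (Dinis–Pinto [7]).** *Assume (H) and*
$$
\sum_n|\alpha_{n+1}-\alpha_n|<\infty,\qquad \sum_n|\beta_{n+1}-\beta_n|<\infty,\qquad \liminf_n\gamma_n>0. \tag{1.1}
$$
*Then $(x_n)$ converges to the metric projection $P_Fu$.*

Later work gives rates of asymptotic regularity in more general spaces [10], stochastic versions [12], and rates of metastability for related schemes [4, 8]. To my knowledge, the theorem above is still the best convergence theorem for (HM) with an arbitrary pair $T,U$. More is known when $T=\mathrm{Id}$, where the map being iterated is averaged. There (H) suffices for constant $\beta_n\in(0,1)$ in Hilbert spaces [5, 16]; see also [20].

For Halpern's iteration in Hilbert spaces, it suffices to add to (H) any one of the following:

- $|\alpha_{n+1}-\alpha_n|=o(\alpha_{n+1}^2)$ (Lions [11]);
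- $\sum|\alpha_{n+1}-\alpha_n|<\infty$ (Wittmann [18]);
- $|\alpha_{n+1}-\alpha_n|=o(\alpha_{n+1})$ (Xu [19]);
- $|\alpha_{n+1}-\alpha_n|\le o(\alpha_{n+1})+\sigma_n$ with $\sum\sigma_n<\infty$ (Cho–Kang–Zhou [6]).

Saejung [14] extended the results of Wittmann and Xu to Hadamard spaces. By Lemma 5 below, all four conditions imply
$$
S_n(|\alpha_{k+1}-\alpha_k|)\to0, \tag{R}
$$
which is what Wittmann's argument uses. The question of which sequences work goes back to Halpern [9] and Reich [13]. Suzuki [17] compared the known sufficient conditions and strengthened the necessary ones; in particular, (H) alone is not sufficient. I know of no earlier condition proved to be both necessary and sufficient.

### 1.2. New results

Our main condition is of Weyl type:

**(W)** $M_n(\lambda^k)\to0$ for every $\lambda\in\mathbb C$ with $|\lambda|=1$, $\lambda\neq1$.

Call $A\subset\mathbb N$ *negligible* if $M_n(1_A)\to0$. The upper Banach density of $A$ is
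$$d^*(A)=\lim_{L\to\infty}\sup_m L^{-1}|A\cap[m,m+L)|.$$
Put $\bar\alpha_n=\sup_{j\ge n}\alpha_j$. We use three side conditions.

**(D)** Every set $A$ with $d^*(A)=0$ is negligible.

**(B)** For all $t\in\mathbb N$ and $L>0$, the set $\{k:\gamma_{k+t}\le L\alpha_k\}$ is negligible.

**(B′)** $\liminf\gamma_n>0$ and $\sum_n\bar\alpha_n^2(\beta_{n+1}-\beta_n)^2<\infty$.

Under (H), the condition $\liminf\gamma_n>0$ alone implies (B), since the sets in (B) are then finite. The series in (B′) converges for every $(\beta_n)$ if $\alpha_n=O(n^{-s})$ with $s>1/2$. The hypotheses of Dinis and Pinto imply all of (W), (D), (B) and (B′); see Section 7.

**Theorem 1.** *Assume (H).*

*(a) If (W) fails, then (HM) diverges for some rotation $T$ of the plane and $U=\mathrm{Id}$, whatever $(\beta_n)$ is.*

*(b) If (W), (D) and (B) hold, then $x_n\to P_Fu$ in every Hadamard space.*

*(c) If (W) and (B′) hold, then $x_n\to P_Fu$ whenever $X$ is a Hilbert space or a locally compact Hadamard space.*

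*(d) Condition (D) cannot be omitted from (b). There are a sequence $(\alpha_n)$ satisfying (H) and (W), and an isometry of a Hadamard space with a unique fixed point, for which Halpern's iteration diverges.*

Thus, in the settings of (b) and (c), condition (W) is necessary and sufficient for convergence for all data. Part (a) is an elementary computation, and the new content is (b)–(d).

The first corollary contains the Dinis–Pinto theorem. It deletes the second hypothesis in (1.1) and weakens the other two.

**Corollary 2.** *If (H) and (R) hold and $\alpha_n=o(\beta_n(1-\beta_n))$, then $x_n\to P_Fu$ in every Hadamard space. Here $o$ cannot be replaced by $O$, either for $\beta_n\to0$ or for $\beta_n\to1$.*

The second settles the step-size problem for Halpern's iteration in Hilbert spaces.

**Corollary 3.** *For any sequence $(\alpha_n)\subset[0,1]$ that is not identically zero, the following are equivalent.*

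1. *Halpern's iteration converges strongly to $P_{\operatorname{Fix}T}u$ for every nonexpansive self-map $T$, with a fixed point, of a closed convex subset of a Hilbert space, and for all $u,z_0$.*
2. *The same holds for all rotations of the plane.*
3. *Condition (W) holds.*

The third covers step sizes that oscillate at every step.

**Corollary 4.** *Assume (H) and $\liminf\gamma_n>0$. Suppose $\alpha_n/\theta_n$ lies between two positive constants for some positive nonincreasing sequence $(\theta_n)$. Then $x_n\to P_Fu$ for all data in all Hadamard spaces if and only if (W) holds. If $\theta_n=1/(n+1)$, then (W) is equivalent to*
$$
\frac1N\sum_{n<N}(n+1)\alpha_n\lambda^n\to0\qquad(|\lambda|=1,\ \lambda\ne1).
$$

For example, by Weyl's equidistribution theorem, $\alpha_n=\frac{2+\sin(n^2)}{3(n+1)}$ always gives convergence when $\liminf\gamma_n>0$, although it violates (R). The sequence $\alpha_n=\frac{2+\sin n}{3(n+1)}$ does not.

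The proofs do not pass through asymptotic regularity. We extract from the iterates an orbit on which $T$ acts isometrically, and then compare the iterates with that orbit. The use of means for Halpern's iteration follows Shioji–Takahashi [15] and Saejung [14], although our means need not be shift invariant. Obtaining fixed points by averaging is the basic idea of nonlinear ergodic theory [1].

## 2. The weights

Assume (H) from now on, unless stated otherwise. The numbers $\pi_{n,k}\in[0,1]$ are nondecreasing in $k$ and tend to $0$ as $n\to\infty$ for fixed $k$. They satisfy $\pi_{n,k}-\pi_{n,k-1}=\pi_{n,k}\alpha_k$. Hence $M_n(1)=1-\pi_{n,-1}\to1$, and
$$
\sum_{k=0}^m\pi_{n,k}\alpha_kf_k=\pi_{n,m}M_m(f)\qquad(m\le n), \tag{2.1}
$$
$$
S_n(g_k-g_{k+1})=\pi_{n,-1}g_0+M_n(g)-g_{n+1}. \tag{2.2}
$$

Call a nonnegative sequence $e$ *moderate* if $\sup_nS_n(e)<\infty$. For instance, $(\alpha_k)$ is moderate. Call a bounded real sequence $g$ *slow* if $(|g_{k+1}-g_k|)$ is moderate. A Lipschitz function of finitely many slow sequences is slow.

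**Lemma 5.**

1. *If $e$ is moderate and $\delta_k\to0$, then $S_n(\delta e)\to0$. In particular $M_n(e)\to0$. If $e\ge0$ is summable, then $S_n(e)\to0$. If $g_k\to0$, then $S_n(g_k-g_{k+1})\to0$.*
2. *For $e\geq0$, both moderateness and the property $S_n(e)\to0$ pass to the shifts $(e_{k+t})_k$, $t\in\mathbb N$.*
3. *If $g$ is bounded and $g_{k+1}\le g_k+e_k$ with $e$ moderate, then $g$ is slow.*
4. *If $g$ is slow and $M_n(f)\to0$, then $M_n(fg)\to0$.*

*Proof.* (1) Any fixed initial part of $S_n$ tends to $0$. The part with $k\ge k_0$ is bounded by $\sup_{k\ge k_0}|\delta_k|\,\sup_nS_n(e)$ in the first case, and by $\sum_{k\ge k_0}e_k$ in the summable case. The last assertion follows from the first and (2.2).

(2) We have $S_n(e_{k+1})\le S_n(e)+e_{n+1}\le S_n(e)+S_{n+1}(e)$.

(3) Use $|g_{k+1}-g_k|\le g_k-g_{k+1}+2e_k$ and (2.2).

(4) By (2.1) and summation by parts,
$$M_n(fg)=M_n(f)g_{n+1}+\sum_{m=0}^n\pi_{n,m}M_m(f)(g_m-g_{m+1}).$$
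Now apply (1). ∎

## 3. Basic estimates

We use the convexity of the metric and the CAT(0) inequality
$$
d^2(x,(1-s)a\oplus sb)\le(1-s)d^2(x,a)+s\,d^2(x,b)-s(1-s)d^2(a,b). \tag{3.1}
$$

The set $F$ is closed and convex. Put $p=P_Fu$. Replace $C$ by the closure of the countable set generated from $p,u,x_0$ by $T$, $U$ and taking midpoints. This set is convex, is invariant under $T$ and $U$, and lies in a ball about $p$. Neither the iterates nor $p$ change. So we may assume that **$C$ is separable and has diameter at most $\Delta$**, where $0<\Delta<\infty$. If $X$ is locally compact, then $C$ is compact by the Hopf–Rinow theorem.

Put
$$z_k=x_{2k},\qquad y_k=x_{2k+1},\qquad \rho_k=d(y_k,Uy_k),\qquad U_ka=(1-\beta_k)Ua\oplus\beta_ka.$$
Each $U_k$ is nonexpansive. Moreover $d(U_ka,a)\le d(Ua,a)$ and $d(U_ka,U_la)=|\beta_k-\beta_l|\,d(Ua,a)$. From (HM),
$$
d(y_{k+1},TU_ky_k)\le\Delta\alpha_{k+1},\qquad d(y_{k+1},Ty_k)\le\rho_k+\Delta\alpha_{k+1}. \tag{3.2}
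$$
The first of these gives, for every $a\in C$,
$$
d(y_{k+1},Ta)\le d(y_k,a)+d(a,Ua)+\Delta\alpha_{k+1}. \tag{3.3}
$$
By Lemma 5(3),
$$
\text{if }T^ka\in\operatorname{Fix}U\text{ for all }k\in\mathbb N,\text{ then }k\mapsto d^2(y_k,T^ka)\text{ is slow.} \tag{3.4}
$$

Since $d(u,y_k)=(1-\alpha_k)d(u,Tz_k)$, inequality (3.1) gives
$$
d^2(y_k,p)\le(1-\alpha_k)d^2(z_k,p)+\alpha_k\big(d^2(u,p)-d^2(u,y_k)\big),
$$
$$
d^2(z_{k+1},p)\le d^2(y_k,p)-\gamma_k\rho_k^2 .
$$
Iterating these yields
$$
d^2(z_{n+1},p)+S_n(\gamma_k\rho_k^2)\le\pi_{n,-1}\Delta^2+M_n\big(d^2(u,p)-d^2(u,y_k)\big). \tag{3.5}
$$
Thus $(\gamma_k\rho_k^2)$ is moderate. Also $z_n\to p$, and hence $x_n\to p$, as soon as
$$\liminf_nM_n(d^2(u,y_k))\ge d^2(u,p).$$

Let $\Omega$ be the Stone–Čech compactification of $\mathbb N$. We identify a bounded sequence $f$ with the continuous function $\omega\mapsto\lim_{k\to\omega}f_k$ on $\Omega$. Choose a subsequence of $(M_n)$ along which the lower limit above is attained, and let $\mu$ be a weak\* cluster point of it. Then $\mu$ is a Radon probability measure on $\Omega$, and $\mu(f)\le\limsup_nM_n(f)$ for every bounded real $f$. **To prove convergence it suffices to show that**
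$$
\mu\big(d^2(u,y_k)\big)\ge d^2(u,p). \tag{$*$}
$$

**Lemma 6.** *Let $s,t\in\mathbb N$.*

1. *Under (B), $M_n(\rho_{k+t}^2)\to0$.*
2. *Under (B′), the sequence $\delta_k=d(y_{k+t+s},y_{k+t})$ satisfies $M_n(|\delta_{k+1}-\delta_k|)\to0$.*

*Proof.* (1) With $A=\{k:\gamma_{k+t}\le L\alpha_k\}$,
$$M_n(\rho_{k+t}^2)\le\Delta^2M_n(1_A)+L^{-1}S_n(\gamma_{k+t}\rho_{k+t}^2).$$
The last sum is bounded in $n$ by Lemma 5(2). Let $n\to\infty$ and then $L\to\infty$.

(2) By (3.2), $\delta_{k+1}\le\delta_k+e_k$, where
$$e_k=\Delta(\alpha_{k+t+1}+\alpha_{k+t+s+1})+|\beta_{k+t+s}-\beta_{k+t}|\,\rho_{k+t}.$$
Since $\alpha_k\le\bar\alpha_k$ and $\bar\alpha_k$ decreases to $0$,
$$
M_n(|\delta_{k+1}-\delta_k|)\le S_n\big(\bar\alpha_k(\delta_k-\delta_{k+1}+2e_k)\big)\le S_n(\bar\alpha_k\delta_k-\bar\alpha_{k+1}\delta_{k+1})+2S_n(\bar\alpha_ke_k).
$$
By Lemma 5, the first term on the right tends to $0$, and so does the contribution of the first summand of $e_k$.

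It remains to treat $S_n(v_k\rho_{k+t})$, where $v_k=\bar\alpha_k|\beta_{k+t+s}-\beta_{k+t}|$. For each fixed $j$,
$$\bar\alpha_k^2(\beta_{k+j+1}-\beta_{k+j})^2\le\bar\alpha_{k+j}^2(\beta_{k+j+1}-\beta_{k+j})^2+(\bar\alpha_k^2-\bar\alpha_{k+j}^2),$$
and the right side is summable in $k$. Hence $\sum v_k^2<\infty$. Also $(\rho_k^2)$ is moderate, because $\liminf\gamma_k>0$. Therefore
$$S_n(v_k\rho_{k+t})\le S_n(v_k^2)^{1/2}S_n(\rho_{k+t}^2)^{1/2}\to0.\qquad∎$$

## 4. Proof of Theorem 1(c) for Hilbert spaces

Let $X$ be a real Hilbert space, and assume (W) and (B′). Translate so that $p=0$; then $\|y_k\|\le\Delta$.

Equip the bounded $X$-valued sequences with the semi-inner product $\mu(l\mapsto\langle a_l,a_l'\rangle)$. Let $\mathcal H$ be the Hilbert space obtained by factoring out null sequences and completing. It contains $X$ as the closed subspace of constant sequences. For $t\in\mathbb N$, let $\xi_t\in\mathcal H$ be the class of $(y_{l+t})_l$.

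**Step 1: the sequence $(\xi_t)$ is stationary.** For $q\in F$, (3.4) and Lemma 5(1),(2) show that $\|\xi_t-q\|$ is independent of $t$. Since $0\in F$,
$$
\|\xi_t\|\text{ and }\langle\xi_t,q\rangle\ (q\in F)\text{ are independent of }t. \tag{4.1}
$$
By Lemma 6(2), $\|\xi_{t+s}-\xi_t\|$ is also independent of $t$. Hence $\langle\xi_{s+1},\xi_{t+1}\rangle=\langle\xi_s,\xi_t\rangle$. So there is a linear isometry $V$ of the closed span of the $\xi_t$ into itself with $V\xi_t=\xi_{t+1}$.

By von Neumann's mean ergodic theorem, $L^{-1}\sum_{t<L}\xi_t$ converges in norm to some $\bar\xi=V\bar\xi$. Put $\eta_t=\xi_t-\bar\xi=V^t\eta_0$. By Herglotz's theorem there is a finite positive measure $\sigma$ on the unit circle with $\langle\eta_s,\eta_t\rangle=\int\lambda^{s-t}\,d\sigma(\lambda)$. It satisfies
$$\sigma(\{1\})=\lim_L\Big\|L^{-1}\sum_{t<L}\eta_t\Big\|^2=0.$$
Set $h_{-1}=0$ and $h_m=\sum_{k=0}^m\pi_{m,k}\alpha_k\eta_{m-k}$. By (W) and dominated convergence,
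$$
\|h_m\|^2=\int|M_m(\lambda^{-k})|^2\,d\sigma(\lambda)\to0. \tag{4.2}
$$

**Step 2: comparison of $(y_k)$ with $(\xi_t)$.** By (3.3) with $a=y_{l+t}$, and by (3.2),
$$\|y_{k+1}-y_{l+t+1}\|\le\|y_k-y_{l+t}\|+\Delta\alpha_{k+1}+2\rho_{l+t}+\Delta\alpha_{l+t+1}.$$
Fix $k,t$ and take $L^2(\mu)$ norms in $l$. The last two terms have norm zero, by Lemma 6(1) and (H). Thus, for **all** $k,t\in\mathbb N$,
$$\|y_{k+1}-\xi_{t+1}\|\le\|y_k-\xi_t\|+\Delta\alpha_{k+1}.$$
Both norms are at most $\Delta$, so
$$\tfrac12\|y_{k+1}-\xi_{t+1}\|^2\le\tfrac12\|y_k-\xi_t\|^2+\Delta^2\alpha_{k+1}.$$
Put $g_k=\frac12\|y_k\|^2-\langle y_k,\bar\xi\rangle$. Expanding the squares and using (4.1) gives
$$\langle y_k,\eta_t\rangle\le\langle y_{k+1},\eta_{t+1}\rangle+g_k-g_{k+1}+\Delta^2\alpha_{k+1}.$$
Taking Cesàro limits in $t$ gives $g_{k+1}\le g_k+\Delta^2\alpha_{k+1}$, so $g$ is slow. Hence $e_k=|g_k-g_{k+1}|+\Delta^2\alpha_{k+1}$ is moderate, and $\sum e_k=\infty$. Iterating the last displayed inequality,
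$$
\langle y_k,\eta_0\rangle\le\langle y_m,\eta_{m-k}\rangle+\sum_{j=k}^{m-1}e_j\qquad(k\le m). \tag{4.3}
$$

**Step 3: $\limsup_nM_n(\langle y_k,\eta_0\rangle)\le0$.** Fix $\varepsilon>0$. Let $m_0=-1$, and let $m_i$ be the least $m>m_{i-1}$ with $\sum_{j=m_{i-1}+1}^me_j>\varepsilon$. Put $E=\{m_1,m_2,\dots\}$. If $m_{i+1}\le n$, then
$$\varepsilon\,\pi_{n,m_i}\le\sum_{j=m_i+1}^{m_{i+1}}\pi_{n,j}e_j.$$
So $S_n(1_E)\le1+S_n(e)/\varepsilon$, and $1_E$ is moderate.

Given $n$, cut $\{0,\dots,n\}$ into consecutive blocks $(m',m]$ whose right endpoints are the $m_i\in[0,n)$ and $n$. On each block $\sum_{j=m'+1}^{m-1}e_j\le\varepsilon$, and
$$\sum_{k=m'+1}^m\pi_{n,k}\alpha_k\eta_{m-k}=\pi_{n,m}h_m-\pi_{n,m'}V^{m-m'}h_{m'}.$$
Apply (4.3) to each $k$, with $m$ the right endpoint of its block. Multiplying by $\pi_{n,k}\alpha_k$ and summing gives
$$M_n(\langle y_k,\eta_0\rangle)\le\varepsilon+\Delta\|h_n\|+2\Delta\,S_n\big(1_E(k)\|h_k\|\big).$$
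The right side tends to $\varepsilon$, by (4.2) and Lemma 5(1). This proves Step 3.

**Step 4: conclusion.** Let $\Pi:\mathcal H\to X$ be the orthogonal projection, and put $b_t=\Pi\xi_t$ and $\bar b=\Pi\bar\xi$. For $x\in X$ we have $\langle b_t,x\rangle=\mu(\langle y_{k+t},x\rangle)$, so $b_t\in C$ by the separation theorem. The Cesàro limit $\bar b$ of $(b_t)$ also lies in $C$. Since $\langle y_k,\eta_0\rangle=\langle y_k,b_0-\bar b\rangle$, Step 3 gives
$$
\langle b_0,b_0-\bar b\rangle\le0. \tag{4.4}
$$

For $a\in C$, (3.2) and Lemma 6(1) give
$$\|\xi_{t+1}-Ta\|\le\|\xi_t-a\|,\qquad\|\xi_t-Ua\|\le\|\xi_t-a\|.$$
Square these, use $\|\xi_t-x\|^2=\|\xi_0\|^2-2\langle b_t,x\rangle+\|x\|^2$ for $x\in X$, and take Cesàro limits in $t$. We obtain
$$\|\bar b-Ta\|\le\|\bar b-a\|,\qquad \|\bar b-Ua\|\le\|\bar b-a\|.$$
The choice $a=\bar b$ shows that $\bar b\in F$.

Now (4.1) gives $\langle\bar b,b_0-\bar b\rangle=0$. Together with (4.4), this yields $b_0=\bar b\in F$. Therefore
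$$\mu(\|u-y_k\|^2)=\|u-\xi_0\|^2\ge\|u-b_0\|^2\ge\|u-p\|^2,$$
which is $(*)$. ∎

## 5. Hadamard spaces

Throughout this section assume (W) and (B).

### 5.1. Asymptotic centres

Suppose $\phi:C\to[0,\infty)$ is continuous and satisfies (3.1) with $\phi$ in place of $d^2(x,\cdot)$. Taking $s=1/2$ shows that minimizing sequences are Cauchy, so $\phi$ has a unique minimizer $c$. Letting $s\to0$ along $[c,a]$ gives
$$
\phi(a)\ge\phi(c)+d^2(a,c)\qquad(a\in C). \tag{5.1}
$$

For $\omega\in\Omega$, this applies to
$$\phi_\omega(a)=\lim_{k\to\omega}d^2(a,y_k).$$
Let $c(\omega)$ be its minimizer and $r(\omega)$ its minimum. Both are Borel functions of $\omega$. Indeed, $\phi_\omega(a)$ is continuous in $\omega$. If $(a_j)$ is dense in $C$, then $r(\omega)=\inf_j\phi_\omega(a_j)$. By (5.1), $c(\omega)$ is the limit, as $J\to\infty$, of the first minimizer of $\phi_\omega$ among $a_1,\dots,a_J$.

Let $\tau:\Omega\to\Omega$ be the continuous extension of $k\mapsto k+1$, and put
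$$G=\{\omega:\lim_{k\to\omega}(\rho_{k+t}+\alpha_{k+t})=0\text{ for all }t\in\mathbb N\}.$$
The set $G$ is closed, $\tau G\subset G$, and $\mu(G)=1$ by Lemma 6(1). For $\omega\in G$ we have $\phi_\omega(Ua)\le\phi_\omega(a)$ and, by (3.2), $\phi_{\tau\omega}(Ta)\le\phi_\omega(a)$. Taking $a=c(\omega)$ and using (5.1),
$$
Uc(\omega)=c(\omega),\qquad d^2\big(Tc(\omega),c(\tau\omega)\big)\le r(\omega)-r(\tau\omega)\qquad(\omega\in G). \tag{5.2}
$$

Let $\mathcal R$ be the set of $a\in C$ such that

- the orbit $\{T^ta:t\in\mathbb N\}$ is totally bounded and lies in $\operatorname{Fix}U$, and
- $\inf_{t\ge1}d(T^ta,a)=0$.

By nonexpansiveness, $\mathcal R$ is closed and $T\mathcal R\subset\mathcal R$. It contains $p$. For $a\in\mathcal R$, the orbit closure $K_a\subset\mathcal R$ is compact. The compact set $TK_a$ contains $T^ta$ for all $t\ge1$, and therefore contains $a$. Thus $TK_a=K_a$, and $T\mathcal R=\mathcal R$.

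**Lemma 7.** *If $c(\omega)\in\mathcal R$ for $\mu$-almost every $\omega$, then $(*)$ holds.*

*Proof.* We first claim that, for $a_1,\dots,a_J\in\mathcal R$, the random vectors $(\phi_\omega(a_j))_{j\le J}$ and $(\phi_\omega(Ta_j))_{j\le J}$ have the same law under $\mu$.

Let $K=\bigcup_{j\le J}K_{a_j}$ and $V=T|_K$. A nonexpansive surjection of a compact metric space onto itself is an isometry [3, Theorem 1.6.15], so $V$ is an isometry of $K$. The uniform closure $\Gamma$ of $\{V^k:k\in\mathbb Z\}$ is a compact abelian group, by the Arzelà–Ascoli theorem. For every continuous function $\chi$ on $\Gamma$,
$$
M_n\big(\chi(V^{-k})-\chi(V^{1-k})\big)\to0. \tag{5.3}
$$
Indeed, for a character $\chi$ with $\chi(V)=\lambda$, the expression equals $(1-\lambda)M_n(\lambda^{-k})$, which tends to $0$ by (W). The characters span a uniformly dense subspace of the continuous functions, so (5.3) follows.

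Let $\Psi:\mathbb R^J\to\mathbb R$ be bounded and Lipschitz, and put
$$f_k(g)=\Psi\Big(\big(d^2(V^kga_j,y_k)\big)_{j\le J}\Big)\qquad(g\in\Gamma).$$
For fixed $g$, the sequence $k\mapsto f_k(g)$ is slow by (3.4), since $ga_j\in\mathcal R$. The functions $f_k$ have a common Lipschitz constant on $\Gamma$. So, given $\varepsilon>0$, there are a finite continuous partition of unity $(\chi_i)$ on $\Gamma$ and points $g_i\in\Gamma$ such that
$$\Big|f_k(g)-\sum_i\chi_i(g)f_k(g_i)\Big|\le\varepsilon\qquad\text{for all }k\text{ and }g.$$
By (5.3) and Lemma 5(4),
$$\limsup_n\big|M_n\big(f_k(V^{-k})-f_k(V^{1-k})\big)\big|\le2\varepsilon.$$
As $\varepsilon$ is arbitrary, $\int\Psi((\phi_\omega(a_j))_j)\,d\mu=\int\Psi((\phi_\omega(Ta_j))_j)\,d\mu$. This proves the claim.

Now let $(a_j)$ be a dense sequence in $\mathcal R$. Then $(Ta_j)$ is also dense in $\mathcal R$. Let $i_J(\omega)$ and $i'_J(\omega)$ be the least indices $j\le J$ minimizing $\phi_\omega(a_j)$ and $\phi_\omega(Ta_j)$, respectively. By the claim, $i_J$ and $i'_J$ have the same law. When $c(\omega)\in\mathcal R$, (5.1) gives
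$$a_{i_J(\omega)}\to c(\omega),\qquad Ta_{i'_J(\omega)}\to c(\omega).$$
Thus the equally distributed variables $Ta_{i_J}$ and $Ta_{i'_J}$ converge almost surely to $Tc$ and $c$. So the law $\nu$ of $c$ is $T$-invariant. It is carried by $\operatorname{Fix}U$.

The function $\psi(a)=\int d^2(a,x)\,d\nu(x)$ therefore satisfies $\psi(Ta)\le\psi(a)$ and $\psi(Ua)\le\psi(a)$. Its unique minimizer $b$ lies in $F$. Applying (5.1) to $\phi_\omega$ and to $\psi$,
$$\mu(d^2(u,y_k))=\int\phi_\omega(u)\,d\mu\ge\psi(u)\ge d^2(u,b)\ge d^2(u,p).\qquad∎$$

### 5.2. Proof of Theorem 1(c) for locally compact spaces

Here $C$ is compact, so $c(\omega)=\lim_{k\to\omega}y_k$. For $\omega\in G$, (3.2) gives $\lim_{k\to\omega}y_{k+t}=T^tc(\omega)$, and this point lies in $\operatorname{Fix}U$. By Lemma 6(2), for almost every $\omega$,
$$d\big(T^{t+s}c(\omega),T^tc(\omega)\big)=d\big(T^sc(\omega),c(\omega)\big)\qquad\text{for all }s,t\in\mathbb N.$$
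By compactness, the left side is arbitrarily small for suitable $t\geq0$ and $s\ge1$. So $c(\omega)\in\mathcal R$ almost everywhere, and Lemma 7 applies. ∎

### 5.3. Proof of Theorem 1(b)

Assume also (D). By Lemma 7, it suffices to show that the Borel set
$$Z=\{\omega\in G:c(\omega)\notin\mathcal R\}$$
is $\mu$-null. Let $\mathcal I$ be the weak\* compact set of $\tau$-invariant Radon probability measures on $\Omega$.

**Step 1: $m(Z)=0$ for every $m\in\mathcal I$.** We have $G\subset\tau^{-1}G$, and these sets have the same $m$-measure. So the restriction $m'=m|_G$ is $\tau$-invariant. Integrating (5.2) shows that $Tc=c\circ\tau$ holds $m'$-almost everywhere. Hence the image $\nu'$ of $m'$ under $c$ is a finite $T$-invariant measure on $C$, carried by the closed set $\operatorname{Fix}U$. As $C$ is separable, the support of $\nu'$ has full measure. It remains to show that this support lies in $\mathcal R$.

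Let $a$ be in the support, and let $\varepsilon>0$. By invariance and nonexpansiveness,
$$\nu'(B(T^ta,\varepsilon))\ge\nu'(B(a,\varepsilon))>0\qquad(t\in\mathbb N).$$
So the orbit of $a$ lies in the support, hence in $\operatorname{Fix}U$. No infinite family of these balls is pairwise disjoint, so the orbit is totally bounded. By Poincaré recurrence, there are $a'\in B(a,\varepsilon)$ and $t\ge1$ with $T^ta'\in B(a,\varepsilon)$. Then $d(T^ta,a)\le2\varepsilon$. Thus $a\in\mathcal R$.

**Step 2: $\mu(Z)=0$.** Otherwise there is a compact $Z'\subset Z$ with $\mu(Z')>0$. Let $\mathcal A$ be the family of sets $A\subset\mathbb N$ whose closure in $\Omega$ contains $Z'$. This family is closed under finite intersections. The closures of its members are the clopen neighbourhoods of $Z'$, which form a neighbourhood base of $Z'$. So $m(Z')=\inf_{A\in\mathcal A}m(1_A)$ for every Radon probability measure $m$.

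Put $\kappa=\inf_{A\in\mathcal A}d^*(A)$. For each $A$, some $m\in\mathcal I$ satisfies $m(1_A)=d^*(A)$: take a cluster point of the uniform measures on long intervals that realize $d^*(A)$. Hence the compact sets
$$\{m\in\mathcal I:m(1_A)\ge\kappa\},\qquad A\in\mathcal A,$$
have the finite intersection property. A measure in their intersection satisfies $m(Z')\ge\kappa$. By Step 1, $\kappa=0$.

Choose $A_1\supset A_2\supset\cdots$ in $\mathcal A$ with $d^*(A_j)\to0$. Since $\limsup_nM_n(1_{A_j})\ge\mu(1_{A_j})\ge\mu(Z')$, there are $n_1<n_2<\cdots$ with $M_{n_j}(1_{A_j})\ge\mu(Z')/2$. Put
$$A=\bigcup_j\big(A_j\cap[0,n_j]\big).$$
Each $A\setminus A_j$ is finite, so $d^*(A)=0$. But $M_{n_j}(1_A)\ge\mu(Z')/2$ for all $j$, which contradicts (D). ∎

## 6. The negative results

In this section $U=\mathrm{Id}$. Since $\alpha_n\to0$, a limit of $(z_n)$, if it exists, is a fixed point of $T$.

**Proof of Theorem 1(a).** Suppose (W) fails at $\lambda$. Take $C=\mathbb C$, $Tz=\lambda^{-1}z$, $u=1$ and $z_0=0$. Then
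$$
z_{n+1}=\lambda^{-n}M_n(\lambda^k). \tag{6.1}
$$
This does not tend to the unique fixed point $0$, so it diverges. ∎

**Proof of Theorem 1(d).**

*The step sizes.* We use the standard probabilistic construction of a Sidon set. For $j\ge1$, choose independent integers $a_j$, uniformly distributed in $[j^6,j^6+j^5)$. They are strictly increasing. The probability that $a_j=a_i+a_{i'}-a_{i''}$ for some $i,i',i''<j$ is at most $j^{-2}$. By the Borel–Cantelli lemma, almost surely this happens for no $j$ beyond some $j_0$. Then $A=\{a_j:j>j_0\}$ is a Sidon set: if $a+a'=b+b'$ with all terms in $A$, then $\{a,a'\}=\{b,b'\}$. Indeed, the largest term of a nontrivial relation would occur in it exactly once.

The function
$$Q_J(\lambda)=\frac1J\sum_{j\le J}\big(\lambda^{a_j}-\mathbb E\lambda^{a_j}\big)$$
is $4J^6$-Lipschitz on the unit circle. Hoeffding's inequality gives $\Pr(|Q_J(\lambda)|>\varepsilon)\le4e^{-J\varepsilon^2/4}$. A union bound over the $J^7$-th roots of unity and the Borel–Cantelli lemma show that $\sup_\lambda|Q_J(\lambda)|\to0$ almost surely. Moreover, $|\mathbb E\lambda^{a_j}|\le2/(j^5|1-\lambda|)$ for $\lambda\ne1$.

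We may therefore fix a Sidon set $A=\{n_1<n_2<\cdots\}$ with
$$
\frac1J\sum_{j\le J}\lambda^{n_j}\to0\qquad(|\lambda|=1,\ \lambda\ne1). \tag{6.2}
$$
Put $\alpha_{n_j}=1/j$, and $\alpha_n=0$ for $n\notin A$. For $n_J\le n<n_{J+1}$ we have $M_n(f)=J^{-1}\sum_{j\le J}f_{n_j}$. Thus (H) and (W) hold.

*The space.* Let $\Lambda$ be the bipartite metric graph with vertices $v_i,w_i$ ($i\in\mathbb Z$), and with an edge of length $\pi/3$ joining $v_i$ to $w_j$ whenever $j-i\in A$. By (6.2), the differences of elements of $A$ generate $\mathbb Z$, so $\Lambda$ is connected. The Sidon property excludes 4-cycles, so every cycle has length at least $2\pi$.

A connected metric graph with equal edge lengths and no cycle shorter than $2\pi$ is a complete CAT(1) space. By Berestovskii's theorem, the Euclidean cone over such a space is a Hadamard space [2, I.5.9 and II.3.14]. Let $X=C$ be the cone over $\Lambda$, with apex $o$ and metric
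$$d^2\big((r,x),(r',x')\big)=r^2+r'^2-2rr'\cos\min\{d_\Lambda(x,x'),\pi\}.$$
The shift $v_i\mapsto v_{i+1}$, $w_i\mapsto w_{i+1}$ fixes no point of $\Lambda$. It induces an isometry $T$ of $X$ with $\operatorname{Fix}T=\{o\}$.

*The iteration.* Let $Y_j$ be the cone over the union of the closed edges at $w_j$. Define $\ell_j(r,x)=r\cos d_\Lambda(x,w_j)$ on $Y_j$. Any two points of $Y_j$ lie in the cone over two such edges. That cone is isometric to a convex planar sector of angle $2\pi/3$, on which $\ell_j$ is the linear coordinate along the bisector. Hence $Y_j$ is convex and $\ell_j$ is affine along its geodesics. Also $TY_j=Y_{j+1}$ and $\ell_{j+1}\circ T=\ell_j$.

Take $u=(1,v_0)$ and $z_0=(\frac12,w_{-1})$. We show by induction that $z_n\in Y_{n-1}$ and $\ell_{n-1}(z_n)=\frac12$. This holds for $n=0$. If it holds for $n$, then $Tz_n\in Y_n$ and $\ell_n(Tz_n)=\frac12$. If $\alpha_n=0$, then $z_{n+1}=Tz_n$ and we are done. Otherwise $n\in A$, so $u\in Y_n$ and $\ell_n(u)=\cos(\pi/3)=\frac12$. Then $\ell_n=\frac12$ on the segment $[Tz_n,u]\subset Y_n$, which contains $z_{n+1}$.

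Thus $d(z_n,o)\ge\frac12$ for all $n$, and $(z_n)$ diverges. ∎

## 7. Proofs of the corollaries

**Lemma 8.** *Let $\theta$ be moderate, with $\theta_k\to0$ and $S_n(|\theta_{k+1}-\theta_k|)\to0$. Then $S_n(\theta_k(f_k-f_{k+1}))\to0$ for every bounded $f$, and $S_n(\theta 1_A)\to0$ whenever $d^*(A)=0$.*

*Proof.* Write
$$\theta_k(f_k-f_{k+1})=(\theta_kf_k-\theta_{k+1}f_{k+1})+(\theta_{k+1}-\theta_k)f_{k+1}.$$
The first assertion follows from Lemma 5(1). Consequently, replacing $1_A(k)$ by $L^{-1}\sum_{t<L}1_A(k+t)$ does not change $\limsup_nS_n(\theta1_A)$. If $d^*(A)=0$, these averages tend to $0$ uniformly in $k$ as $L\to\infty$. ∎

**Proof of Corollary 2.** By (R), Lemma 8 applies with $\theta=\alpha$. It gives (D), and with $f_k=\lambda^k$ it gives (W).

To check (B), fix $t$ and $L$. If $k$ is large and $\gamma_{k+t}\le L\alpha_k$, then
$$\alpha_{k+t}\le\frac{\gamma_{k+t}}{2L}\le\frac{\alpha_k}2,$$
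so $\alpha_k\le2|\alpha_{k+t}-\alpha_k|$. By (R) and Lemma 5(2), $S_n(|\alpha_{k+t}-\alpha_k|)\to0$. This proves (B), and Theorem 1(b) applies.

For sharpness, take $C=\mathbb R$, $u=1$ and $U=-\mathrm{Id}$. Let $\kappa>0$ be arbitrary, and define $\beta_n$ as follows for large $n$.

- If $T=\mathrm{Id}$ and $\beta_n=1-\kappa\alpha_n$, then $z_{n+1}=(1-2\kappa\alpha_n)((1-\alpha_n)z_n+\alpha_n)$, so $z_n\to1/(1+2\kappa)$.
- If $T=-\mathrm{Id}$ and $\beta_n=\kappa\alpha_n$, then $z_{n+1}=(1-2\kappa\alpha_n)((1-\alpha_n)z_n-\alpha_n)$, so $z_n\to-1/(1+2\kappa)$.

In both cases $\alpha_n=O(\gamma_n)$ and $F=\{0\}$. ∎

**Proof of Corollary 3.** Here (H) is not assumed. Clearly (1) implies (2), and (2) implies (3) by the identity (6.1).

Assume (3). With $H_n=M_n((-1)^k)$, we have $H_n=(1-\alpha_n)H_{n-1}+(-1)^n\alpha_n$. Hence $\alpha_n\le|H_n|+|H_{n-1}|\to0$.

Suppose $\sum\alpha_n<\infty$. Then $M_n(\lambda^k)$ converges to
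$$\sum_k\lambda^k\alpha_k\prod_{j>k}(1-\alpha_j).$$
This is a continuous function on the unit circle. Its value at $1$ is $1-\prod_j(1-\alpha_j)>0$, which contradicts (W). So (H) holds, and Theorem 1(c) with $U=\mathrm{Id}$ and $\beta_n=\frac12$ gives (1). ∎

**Proof of Corollary 4.** The sequence $\theta$ is moderate, tends to $0$, and has summable differences. So Lemma 8 gives (D). The first assertion follows from Theorem 1(a),(b).

Let $\theta_n=1/(n+1)$. Put $c_n=(n+1)\alpha_n$, $g_0=0$, and $g_N=N^{-1}\sum_{n<N}c_n\lambda^n$. Then
$$\alpha_k\lambda^k=g_{k+1}-g_k+\theta_kg_k.$$
So $g_N\to0$ implies $M_n(\lambda^k)\to0$, by Lemma 5(1). Conversely, put $H_n=M_n(\lambda^k)$ and $H_{-1}=0$. Then
$$c_n\lambda^n=(n+1)H_n-nH_{n-1}+(c_n-1)H_{n-1}.$$
Since $(c_n)$ is bounded, summing over $n<N$ shows that $H_n\to0$ implies $g_N\to0$. ∎

## 8. What is not proved

The results are qualitative: unlike [7], we give no rates. In general Hadamard spaces, the admissible step sizes are characterized here only among sequences satisfying (D). Theorem 1(d) shows that an unrestricted characterization must differ from the Hilbert space one. Finally, I do not know whether the series condition in (B′) can be dropped from Theorem 1(c) when (D) fails.

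## References

1. J.-B. Baillon, Un théorème de type ergodique pour les contractions non linéaires dans un espace de Hilbert, *C. R. Acad. Sci. Paris* 280 (1975), 1511–1514.
2. M. Bridson, A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.
3. D. Burago, Yu. Burago, S. Ivanov, *A Course in Metric Geometry*, AMS, 2001.
4. H. Cheval, Quantitative metastability of the Tikhonov-Mann iteration for countable families of mappings, arXiv:2406.03429.
5. C. E. Chidume, C. O. Chidume, Iterative approximation of fixed points of nonexpansive mappings, *J. Math. Anal. Appl.* 318 (2006), 288–295.
6. Y. J. Cho, S. M. Kang, H. Zhou, Some control conditions on iterative methods, *Comm. Appl. Nonlinear Anal.* 12 (2005), 27–34.
7. B. Dinis, P. Pinto, Strong convergence for the alternating Halpern-Mann iteration in CAT(0) spaces, arXiv:2112.14525.
8. N. Dumitru, L. Leuştean, Rates of metastability for a generalization of the Halpern iteration, arXiv:2611.27798.
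9. B. Halpern, Fixed points of nonexpanding maps, *Bull. Amer. Math. Soc.* 73 (1967), 957–961.
10. L. Leuştean, P. Pinto, Rates of asymptotic regularity for the alternating Halpern-Mann iteration, arXiv:2206.02226.
11. P.-L. Lions, Approximation de points fixes de contractions, *C. R. Acad. Sci. Paris* 284 (1977), 1357–1359.
12. N. Pischke, T. Powell, Asymptotic regularity of a generalised stochastic Halpern scheme, arXiv:2411.04845.
13. S. Reich, Some problems and results in fixed point theory, *Contemp. Math.* 21 (1983), 179–187.
14. S. Saejung, Halpern's iteration in CAT(0) spaces, *Fixed Point Theory Appl.* 2010, Article 471781.
15. N. Shioji, W. Takahashi, Strong convergence of approximated sequences for nonexpansive mappings in Banach spaces, *Proc. Amer. Math. Soc.* 125 (1997), 3641–3645.
16. T. Suzuki, A sufficient and necessary condition for Halpern-type strong convergence to fixed points of nonexpansive mappings, *Proc. Amer. Math. Soc.* 135 (2007), 99–106.
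17. T. Suzuki, Reich's problem concerning Halpern's convergence, *Arch. Math.* 92 (2009), 602–613.
18. R. Wittmann, Approximation of fixed points of nonexpansive mappings, *Arch. Math.* 58 (1992), 486–491.
19. H.-K. Xu, Iterative algorithms for nonlinear operators, *J. London Math. Soc.* 66 (2002), 240–256.
20. H. Yu, F. Wang, Generalized Halpern iteration with new control conditions and its application, *J. Fixed Point Theory Appl.* 25 (2023), Article 45.
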